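# Geometrodynamical Formulation of Two-Dimensional Dilaton Gravity at Arbitrary Derivative Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider matterless theories on the phase space of two-dimensional dilaton gravity whose Hamiltonian constraint is local, obeys the hypersurface deformation algebra and defines a covariant metric. The constraint may contain any finite number of derivatives of the fields and momenta. We prove that near a generic solution there are only two possibilities. Either the theory describes the slicings of one fixed spacetime, or a finite sequence of elementary canonical transformations brings it exactly to geometrodynamical form, with the dilaton and the mass as coordinates. Theories of the second kind are classified by two functions of these coordinates and obey the classical and quantum Birkhoff theorems. The first possibility is excluded whenever the spatial metric is a canonical variable.

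Keywords: lower-dimensional models, canonical formalism, Birkhoff theorem

## 1. Introduction

Two-dimensional dilaton gravity describes the spherically symmetric sector of many theories of gravity, and it is one of the few settings in which the constraints can be solved. For the action

$$S=\int d^2x\sqrt{-g}\,[\phi R+V(\phi)] \tag{1}$$

with any potential, Cavaglià [1] found a canonical transformation that makes the dilaton $\phi$ and a mass function $M$ the configuration variables. It extends those of Kuchař [2] and Varadarajan [3] (see also [4]). The constraints then say that $M$ is constant and that the momentum of the dilaton vanishes. Reduction to $0+1$ dimensions therefore commutes with quantization, which is the quantum Birkhoff theorem of [1].

Effective models of quantum black holes go well beyond Eq. (1), and are often defined directly by their constraints. The phase space has two scalars $\phi,\chi$ with conjugate densities $\pi_\phi,\pi_\chi$, and the super-momentum is

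$$\mathcal H_1=\pi_\phi\phi'+\pi_\chi\chi' . \tag{2}$$

For Eq. (1), $-\pi_\chi=\Lambda$ is the square root of the spatial metric and $\chi=P_\Lambda$ is its momentum. We write $\approx$ for equality on the constraint surface, and $O(2)$ for terms at least quadratic in the constraints and their derivatives. We call a super-Hamiltonian $\mathcal H_0$ *covariant* if it has three properties.

- *i) Locality.* It is a density of weight one, depending smoothly on the four fields and on finitely many of their spatial derivatives.
- *ii) Closure.* For some local function $h=\Lambda^{-2}>0$,
$$\{\mathcal H_0[N_1],\mathcal H_0[N_2]\}=\mathcal H_1[h(N_1N_2'-N_2N_1')]+O(2). \tag{3}$$
- *iii) Covariance.* On the constraint surface, $\{\phi,\mathcal H_0[N]\}$ and $\{h,\mathcal H_0[N]\}$ contain no derivatives of $N$.

The last property is the usual requirement [5–7] that $\phi$ and

$$ds^2=-N^2dt^2+\Lambda^2(dx+\xi\,dt)^2 \tag{4}$$

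transform as a spacetime scalar and a spacetime metric. In general $\Lambda$ is not one of the canonical variables.

Finding all such $\mathcal H_0$ is the two-dimensional version of the problem of Hojman, Kuchař and Teitelboim [8]. The solutions known to us assume a bound on the number of derivatives. Mass functions and Birkhoff theorems for generalized dilaton actions were obtained in [9, 10]. Bojowald and Duque [5] and Alonso-Bardaji and Brizuela [6] solved i)–iii) for ansätze of second order.

The closest results are those of Zhang, Lewandowski, Ma and Yang [7] and of Zhang and Cao [11, 12]. They assume that $\mathcal H_0/\pi_\chi$ depends only on the five scalars that occur in Einstein gravity. Within that class they prove the Birkhoff theorem, realize any one-parameter family of static metrics, and find a covariant action. Higher spatial derivatives are expected from any discrete structure of space. They were examined in [13] for a class of models, one order beyond the classical one, with a negative outcome.

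In this paper we solve the problem at all orders, with no ansatz and no perturbative expansion. We show that the form found in [1] is universal: near a generic solution, every covariant theory that has more than one spacetime is canonically equivalent to it, with one function replaced. Higher derivatives can occur in such a theory only through a canonical transformation or through $O(2)$ terms.

The paper is organized as follows. Section 2 solves the constraints, and Sect. 3 finds the symplectic structure of their solutions. Section 4 constructs the canonical transformation and classifies the theories. Section 5 treats quantization, and Sect. 6 contains our conclusions.

## 2. Classical Theory

A *point* will mean a jet, that is, the values of the fields and their derivatives at one place. Neighbourhoods restrict finitely many of these values. We work where $\phi'\neq0$, and choose the sign of $\phi$ so that $\phi'>0$. Put

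$$r=\phi,\qquad D=\frac1{\phi'}\partial_x,\qquad q=\chi,\qquad p=\frac{\pi_\chi}{\phi'},\qquad \Pi=\frac{\mathcal H_1}{\phi'} .$$

With $\delta q$ taken at fixed $r$, we have

$$\int(\pi_\phi\delta\phi+\pi_\chi\delta\chi)\,dx=\int\Pi\,\delta\phi\,dx+\int p\,\delta q\,dr .$$

Thus $(\phi,\Pi)$ and $(q,p)$ are independent canonical pairs. A local canonical transformation $(q,p)\to(\tilde q,\tilde p)$, which may depend on $r$, lifts to the full phase space through

$$\tilde\chi=\tilde q,\qquad \tilde\pi_\chi=\phi'\tilde p,\qquad \bar\pi_\phi=\Pi-\tilde\pi_\chi\tilde\chi'/\phi' . \tag{5}$$

The lift is local and leaves $\phi$ and $\mathcal H_1$ unchanged.

Define the tangential and normal derivatives of the dilaton, and the squared norm of its gradient, by

$$\phi_\parallel=\phi'/\Lambda,\qquad \{\phi,\mathcal H_0[N]\}\approx N\phi_\perp,\qquad f=\phi_\parallel^2-\phi_\perp^2 .$$

Reversing the sign of $\mathcal H_0$ if necessary, we may assume $\phi_\perp<\phi_\parallel$. Horizons, where $f=0$, are not excluded. The Jacobi identity and Eq. (3) give

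$$N_2\{\phi_\perp,\mathcal H_0[N_1]\}-N_1\{\phi_\perp,\mathcal H_0[N_2]\}\approx h\phi'(N_2N_1'-N_1N_2').$$

Since $N_1$ and $N_2$ are arbitrary,

$$\{\phi_\perp,\mathcal H_0[N]\}\approx h\phi'N'+(\dots)N . \tag{6}$$

It is convenient to replace $\mathcal H_0$ by the generator of deformations along the Kodama vector [14],

$$\mathcal G=\phi_\parallel\mathcal H_0-\Lambda^{-1}\phi_\perp\mathcal H_1 . \tag{7}$$

By i), on $\Pi=0$ we have $\mathcal G=\phi'G$, where $G$ is a function of $r$, $q_j=D^jq$ and $p_j=D^jp$. We consider only *regular* solutions, near which the constraint can be solved for a highest derivative. This means that, possibly after the exchange $(q,p)\to(p,-q)$,

$$G=\gamma\,[\,p_n-\Gamma(r,q_0,\dots,q_n,p_0,\dots,p_{n-1})\,],\qquad\gamma\ne0, \tag{8}$$

for some $n\ge0$. The jets of solutions then form a manifold $\mathcal E$ with coordinates $r$, $p_0,\dots,p_{n-1}$ and $q_0,q_1,\dots$. The constraints and their derivatives are coordinates transverse to the constraint surface. Hence a local function that vanishes there together with its differential is $O(2)$.

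### Commuting flows

Let $\delta_\nu$ be the flow of $\int\nu(\phi)\mathcal G\,dx$ on the constraint surface. It has lapse $N=\nu\phi_\parallel$ and shift $\xi=-\nu\phi_\perp/\Lambda$. It leaves $\phi$ fixed, so we can set $x=r$. From iii) and Eq. (6),

$$\delta_\nu\Lambda=-\phi_\perp\nu'+(\dots)\nu,\qquad \delta_\nu\phi_\perp=\Lambda^{-3}\nu'+(\dots)\nu . \tag{9}$$

Introduce $w=\Lambda/(\phi_\parallel-\phi_\perp)$. Substitution of Eq. (9) gives

$$\delta_\nu w=\nu'-\lambda\nu,\qquad \delta_\nu f=(\dots)\nu , \tag{10}$$

for some function $\lambda$ on $\mathcal E$.

The flows $\delta_\nu$ commute. Indeed, the bracket of two generators is $\mathcal H_0[N_3]+\mathcal H_1[\xi_3]+O(2)$, where

$$N_3=\xi_1N_2'-\xi_2N_1'+\delta_{\nu_2}N_1-\delta_{\nu_1}N_2 .$$

The first two terms add up to $-\Lambda^{-2}\phi_\perp(\nu_1\nu_2'-\nu_2\nu_1')$. By Eq. (9), the last two give the opposite amount, so $N_3\approx0$. Both flows fix $\phi$, so $N_3\phi_\perp+\xi_3\phi'\approx0$, and hence $\xi_3\approx0$. A similar rescaling is used to abelianize the Schwarzschild constraint in [15].

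For a function $\Phi$ on $\mathcal E$, write $\delta_\nu\Phi=\sum_{i\ge0}\nu^{(i)}X_i\Phi$. The flows commute with each other and with $D$, so the vector fields $X_i$ satisfy

$$[X_i,X_j]=0,\qquad X_iD=DX_i+X_{i-1},\qquad X_{-1}=0 . \tag{11}$$

We say that $\Phi$ has *index* at most $j$ if $X_i\Phi=0$ for all $i>j$. Every $X_i$ preserves this property.

### Solution of the constraint

On $\mathcal E$, write the linearized constraint as $\delta G=A\,\delta q+B\,\delta p$, with $A$ and $B$ differential operators. Then

$$\delta_\nu q=B^*\nu,\qquad\delta_\nu p=-A^*\nu , \tag{12}$$

where the star denotes the formal adjoint. By Eq. (8), $A$ has order at most $n$ and $B=\gamma D^n+\dots$. Therefore $q_i$ has index $n+i$, with $X_{n+i}q_i=\pm\gamma$, while $p_0,\dots,p_{n-1}$ have index less than $2n$.

Fix $j>2n$. It follows that the functions of index at most $j$ are exactly the functions of

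$$r,\quad p_0,\dots,p_{n-1},\quad q_0,\dots,q_{j-n}.$$

These are coordinates on a manifold of dimension $j+2$, on which the $X_i$ act as commuting vector fields.

By Eqs. (10) and (11), $D^iw$ has index $i+1$ and $X_{i+1}D^iw=1$. Thus $X_1,\dots,X_j$ are linearly independent. By the Frobenius theorem they have exactly two independent invariants, $r$ and one other function $y$. Consequently

$$(r,\ y,\ w,\ Dw,\ D^2w,\dots)$$

are coordinates on $\mathcal E$, and the functions of index zero are the functions of $(r,y)$. In particular $f$, $\lambda$ and $X_0y$ depend only on $(r,y)$.

The function $Dy$ has index at most one, and $X_1Dy=X_0y$. Hence $Dy=(X_0y)\,w+b(r,y)$ for some $b$. Replacing $y$ by a first integral of $\partial_r+b\,\partial_y$, we obtain

$$Dy=(X_0y)\,w . \tag{13}$$

**Theorem 1.** *Near each point of an open dense subset of $\mathcal E$, one of the following holds.*

*(A) There are coordinates $(r,C,u,Du,\dots)$ on $\mathcal E$ and a function $a(r,C)>0$ such that*

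$$DC=0,\qquad\delta_\nu C=0,\qquad u=w/a,\qquad\delta_\nu u=D(\nu/a),\qquad f=f(r,C).$$

*(B) There are coordinates $(r,v,Dv,\dots)$ on $\mathcal E$ and a function $a(r,v)>0$ such that*

$$Dv=w/a,\qquad\delta_\nu v=\nu/a,\qquad f=f(r,v).$$

*In both cases the metric of any solution of the equations of motion is locally*

$$ds^2=-a^2f\,dv^2+2a\,dv\,d\phi . \tag{14}$$

*In case (A), $v$ is a spacetime function with $Dv=u$, and $\partial_v$ is a Killing vector that preserves $\phi$. In case (B), all nearby solutions are slicings of the same spacetime.*

*Proof.* The points where $X_0y\ne0$ and the interior points of the set $X_0y=0$ together form an open dense set. At the former, take $v=\pm y$ and $a=1/X_0v>0$. At the latter, take $C=y$ and a positive solution $a$ of $\partial_ra=\lambda a$. The stated relations follow from Eqs. (10) and (13).

For the metric, let $\vartheta=[N\,dt+\Lambda(dx+\xi\,dt)]/(\phi_\parallel-\phi_\perp)$. Since $d\phi=\phi_\perp N\,dt+\phi_\parallel\Lambda(dx+\xi\,dt)$, Eq. (4) is identically equal to $-f\vartheta^2+2\vartheta\,d\phi$. In the coordinates $(t,r)$ the evolution is $\delta_\nu$ with $\nu=N/\phi_\parallel$, and $\vartheta=\nu\,dt+w\,dr$. In case (B) this equals $a\,dv$. In case (A) the equation $\dot u=D(\nu/a)$ says that $\vartheta/a$ is closed, which defines $v$. ∎

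Thus the constraint is solved in terms of one free function and its derivatives. This is the property studied by Cartan [16] and called flatness in control theory [17]. Here it is a consequence of covariance.

## 3. Symplectic Structure

To treat the two cases together, set $u=v$ in case (B), where there is no parameter $C$. On $\mathcal E$ the canonical variables are functions

$$q=Q(r,C,u_0,u_1,\dots),\qquad p=P(r,C,u_0,u_1,\dots),\qquad u_i=D^iu .$$

Subscripts $i,j$ on $Q$ and $P$ will denote derivatives with respect to $u_i,u_j$. Let $\ell_Q=\sum Q_iD^i$ and $\ell_P=\sum P_iD^i$. Since $u$ is itself a local function of $q$ and $p$, there are differential operators $\alpha,\beta$ with

$$\alpha\,\ell_Q+\beta\,\ell_P=1 . \tag{15}$$

For an arbitrary variation about a solution, define

$$\theta=\ell_Q^*\,\delta p-\ell_P^*\,\delta q .$$

In case (A), Eq. (12) gives $B^*=\ell_QDa^{-1}$ and $A^*=-\ell_PDa^{-1}$. In case (B) the same relations hold without the factor $D$. Taking adjoints,

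$$\delta G=-a^{-1}D\theta\quad\text{(A)},\qquad\qquad\delta G=a^{-1}\theta\quad\text{(B)} . \tag{16}$$

Variations tangent to $\mathcal E$ have $\delta G=0$. In case (B) they therefore have $\theta=0$. In case (A) they have

$$\theta=(\ell_Q^*\ell_P-\ell_P^*\ell_Q)\,\delta u+\mu\,\delta C,\qquad\mu=\ell_Q^*\partial_CP-\ell_P^*\partial_CQ ,$$

and $D\theta=0$ for every function $\delta u$ and every constant $\delta C$. So the operator acting on $\delta u$ vanishes, and $D\mu=0$, which means $\mu=\mu(C)$.

Moreover $\mu\neq0$. By Eq. (15), the variation $(\delta q,\delta p)=(-\beta^*1,\alpha^*1)$ has $\theta=1$. By Eq. (16) it is tangent to $\mathcal E$, and so $1=\mu\,\delta C$.

We define the *mass* by $dM=\mu\,dC$ and use it in place of $C$. Along $\mathcal E$ we then have

$$\ell_Q^*\,\delta P-\ell_P^*\,\delta Q=\delta M , \tag{17}$$

where the right-hand side is to be read as zero in case (B).

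The only choice made was the normalization of $a$. Replacing $a$ by $\sigma(M)a$ multiplies $\theta$, and hence $dM$, by $\sigma$. Therefore the function $f$ and the one-form $dM/a$ are intrinsic to the theory.

## 4. Canonical Formalism

So far $M$ and $u$ are defined only on the constraint surface. We now show that they extend to canonical coordinates on phase space. We use two kinds of *elementary* canonical transformations:

- *point transformations*, which are area-preserving local maps of the $(q,p)$ plane and may depend on $r$;
- *shifts* $p\to p-E(L)$, where $E(L)$ is the Euler–Lagrange expression of a function $L(r,q_0,\dots,q_s)$.

Both have local inverses. Their linearizations are symplectic, so they preserve $\theta$ and the form of Eqs. (15) and (17).

The *order* of a function on $\mathcal E$ is the largest $i$ such that it depends on $u_i$, and is $-\infty$ if there is none. We shall lower the orders of $Q$ and $P$ step by step. The strategy resembles the degree reduction of Jung and van der Kulk for automorphisms of the plane [18].

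**Lemma.** *Suppose that $Q$ and $P$ satisfy Eqs. (15) and (17) on a nonempty open set. Then, on some nonempty open subset, finitely many elementary transformations bring $(Q,P)$ to $(M,-u)$ in case (A) and to $(u,0)$ in case (B). On that subset neither $Q$ nor $P$ has odd order.*

*Proof.* At each step we shrink the open set so that the orders $k$ of $Q$ and $l$ of $P$ are constant and the leading derivatives $Q_k$, $P_l$ do not vanish. By exchanging the variables we arrange $k\le l$. Suppose first that $k\geq0$ and $l\geq1$.

Equation (17) contains the identity $\ell_Q^*\ell_P=\ell_P^*\ell_Q$. Its leading coefficient shows that $l-k=2s$ is even. Put $c=P_l/Q_k$.

Now vary Eq. (17) a second time, changing $u$ by an arbitrary function $\eta(r)$. The right-hand side does not change, and second variations commute. Hence

$$\ell_Q^*(\delta\ell_P)\eta-\ell_P^*(\delta\ell_Q)\eta=\sum_{i,j}(-D)^i\big[\eta^{(j)}\,(P_{ij}\,\delta Q-Q_{ij}\,\delta P)\big]. \tag{18}$$

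Compare the coefficients of $\eta^{(k+l)}$. On the left the coefficient is $(-1)^kQ_k^2\,\delta c$. On the right, the terms with $P_{ij}$ have $i+j\le2l$, so they contribute a combination of $D^e\delta Q$ with $0\le e\le 2s$. The terms with $Q_{ij}$ have $i+j\le2k$. They contribute only if $s=0$, and then give a multiple of $\delta P$. Note that $\delta$ is any variation along $\mathcal E$ at fixed $r$, including a change of $M$.

*The case $s=0$.* Here $\delta c$ is a combination of $\delta Q$ and $\delta P$. Shrink the set so that these two differentials have constant rank. Then $c=\tilde c(r,Q,P)$ for a smooth function $\tilde c$. Choose $\tilde p(r,q,p)$ with

$$\partial_q\tilde p+\tilde c\,\partial_p\tilde p=0,\qquad\partial_p\tilde p\ne0,$$

and complete it to a point transformation. The new $P$ has order less than $k$. The new $Q$ has order exactly $k$, because the transformation is invertible.

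*The case $s\ge1$.* Here $\delta c$ is a combination of $\delta Q,\dots,\delta D^{2s}Q$. These differentials are independent, since $D^eQ$ has order exactly $k+e$. Thus $c$ is a function of $r,Q,\dots,D^{2s}Q$ alone. We claim that only $Q,\dots,D^sQ$ occur.

To see this, consider the function $\ell_Q^*P$, with $M$ as a parameter. Its linearization in $u$ is

$$\eta\mapsto\ell_Q^*\ell_P\,\eta+\sum_{i,j}(-D)^i\big(PQ_{ij}\,\eta^{(j)}\big).$$

This operator is self-adjoint, has order $2(k+s)$, and has leading coefficient $(-1)^kQ_kP_l$. By the Helmholtz theorem, a local function with self-adjoint linearization is locally an Euler–Lagrange expression [19]. So $\ell_Q^*P$ comes from a Lagrangian $\mathcal L$ for $u$.

If $\mathcal L$ has order greater than $k+s$, it must be affine in its highest derivative, and subtracting a total derivative lowers its order. We may thus take $\mathcal L$ of order $k+s$. Then $Q_kP_l=\pm\partial^2\mathcal L/\partial u_{k+s}^2$, so $c$ has order at most $k+s$. This proves the claim, and we write $c=\tilde c(r,Q,\dots,D^sQ)$.

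Choose $L(r,q_0,\dots,q_s)$ with $(-1)^s\partial^2L/\partial q_s^2=\tilde c$. On $\mathcal E$, the expression $E(L)$ has order $l$, and its derivative with respect to $u_l$ is $cQ_k=P_l$. The shift by $E(L)$ therefore lowers the order of $P$ and leaves $Q$ unchanged.

*Termination.* Each step lowers $k+l$. After finitely many steps, either both orders are zero or one of them is $-\infty$. In the latter situation Eq. (15) forces the other order to be zero. So we end with $Q$ and $P$ depending only on $(r,M,u)$.

In case (A), Eq. (17) now reads $Q_0\,\partial_MP-P_0\,\partial_MQ=1$. This says that $(M,-u)\mapsto(Q,P)$ is a point transformation, and we apply its inverse. In case (B), $u\mapsto(Q,P)$ is an immersed curve for each $r$, and a point transformation takes it to $(u,0)$.

Finally, suppose that one of the initial orders is odd. The other cannot be $-\infty$, by Eq. (15), so both are odd. Each step retains the smaller order, so an odd order would persist forever. This contradicts termination. ∎

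**Theorem 2.** *Let $\mathcal H_0$ be covariant. Near each point of an open dense subset of $\mathcal E$ there is a canonical transformation of the full phase space with the following properties. It is the lift of finitely many elementary transformations, so it and its inverse involve finitely many derivatives. It preserves $\phi$ and $\mathcal H_1$.*

*In case (A) the new variables are $(\phi,\bar\pi_\phi,M,\pi_M)$. The constraints are equivalent to*

$$\bar\pi_\phi=0,\qquad M'=0, \tag{19}$$

*and, with $a$ and $f$ functions of $(\phi,M)$,*

$$\mathcal H_0=\frac{\pi_MM'-\bar\pi_\phi\phi'-af\,\pi_M\bar\pi_\phi}{\Lambda_0}+O(2),\qquad \Lambda^2\approx\Lambda_0^2\equiv-a\pi_M(2\phi'+af\pi_M). \tag{20}$$

*In case (B) the new variables are $(\phi,\bar\pi_\phi,v,\pi_v)$, and the constraints are equivalent to $\bar\pi_\phi=\pi_v=0$.*

*Proof.* The Lemma applies in every open set where (A) or (B) holds, so the points at which it succeeds form an open dense set. Lift its transformation by Eq. (5). The image of $\mathcal E$ is $D\tilde q=0$ in case (A) and $\tilde p=0$ in case (B). This gives the stated constraints.

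In case (A) we now have $\theta=\delta M$ for all variations, so Eq. (16) gives $G=-DM/a+O(2)$. Since $\delta_\nu\phi\approx0$, the generator $\mathcal G$ has no term linear in $\Pi$. Hence $\mathcal G=-M'/a+O(2)$.

In an arbitrary coordinate $x$, put $W=\Lambda/(\phi_\parallel-\phi_\perp)=\phi'w$, so that $W\approx-a\pi_M$. The definitions of $W$ and $f$ give

$$\Lambda^2=W(2\phi'-fW),\qquad\Lambda\phi_\perp=fW-\phi' .$$

Solving Eq. (7) for $\mathcal H_0$, with $\mathcal H_1=\bar\pi_\phi\phi'+\pi_MM'$, yields Eq. (20). ∎

The parity statement in the Lemma gives a simple criterion for case (A).

**Theorem 3 (Birkhoff theorem).** *Suppose that, on the constraint surface, either $h$ or $\phi_\perp$ is a function of $\phi,\phi',\chi,\pi_\chi$ only. Then case (A) holds at every point of $\mathcal E$. In particular, this is so if $\Lambda$ is a canonical variable, whatever the derivative order of $\mathcal H_0$.*

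*Proof.* Suppose that $X_0y\ne0$ somewhere, so that case (B) holds on an open set. There $\delta_\nu v=\nu/a$, so the order of a function equals its index. By Eq. (9), $\phi_\perp$ has order one, and $\Lambda$ has order one on the dense set $\phi_\perp\ne0$.

By assumption one of these two is a function of $(r,q,p)$. Its gradient in the $(q,p)$ plane is nonzero, since its order is one. A point transformation makes it the coordinate $q$. Then $Q$ has odd order on an open set, contrary to the Lemma. Thus $X_0y$ vanishes identically. ∎

### Classification

Every pair of functions $a>0$ and $f$ occurs. Let $\mathcal C$ be the numerator in Eq. (20), and let $F=af$. Then

$$\{M,\mathcal C[N]\}=N(M'-F\bar\pi_\phi),\qquad\{\phi,\mathcal C[N]\}=-N(\phi'+F\pi_M).$$

The terms containing $N'$ in $\{\pi_M,\mathcal C[N]\}$ and $\{\bar\pi_\phi,\mathcal C[N]\}$ are $N'\pi_M$ and $-N'\bar\pi_\phi$. It follows that

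$$\{\mathcal C[N_1],\mathcal C[N_2]\}=\mathcal H_1[N_1N_2'-N_2N_1'],$$

and that the $N'$ terms cancel in $\{\Lambda_0,\mathcal C[N]\}$. Also, $\Lambda_0$ commutes with itself at different places. Therefore $\mathcal C/\Lambda_0$ satisfies i)–iii), with no $O(2)$ terms. It has $\phi_\parallel^2-\phi_\perp^2=f$ and $G=-DM/a$.

Call two theories *equivalent* if a local canonical transformation preserving $\phi$ and $\mathcal H_1$ identifies their super-Hamiltonians up to $O(2)$. By Sect. 3, equivalent theories have the same $f$ and $dM/a$. Conversely, Eq. (20) keeps its form under

$$d\tilde M=\sigma(M)\,dM,\qquad\tilde\pi_M=\pi_M/\sigma,\qquad\tilde a=\sigma a .$$

Thus, *near generic points, the equivalence classes of theories of type (A) correspond one-to-one to the pairs $(f,\,dM/a)$, up to a relabelling of the mass.*

Where $f\ne0$ we can make the further canonical shift

$$\pi_M=\hat\pi_M-\phi'/F,\qquad\bar\pi_\phi=\hat\pi_\phi+M'/F .$$

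It gives $\mathcal C=-(F\hat\pi_M\hat\pi_\phi+\phi'M'/F)$. Eliminating the momenta then leads to

$$S=\int d^2x\sqrt{-g}\;\frac{\nabla_\mu\phi\,\nabla^\mu M}{F(\phi,M)} . \tag{21}$$

The conformal factor of the physical metric is fixed by $(\nabla\phi)^2=f$. Up to sign conventions, these are the constraint and the action of [1], with $F$ in place of $\int V d\phi-M$.

### Examples

For the action (1),

$$\mathcal H_0=-\tfrac12P_\Lambda\pi_\phi+2\phi_\parallel'-\Lambda V,\qquad\phi_\perp=-\tfrac12P_\Lambda .$$

Here $a=1$, and one point transformation suffices:

$$M=\int^\phi V\,d\phi-\phi_\parallel^2+\tfrac14P_\Lambda^2,\qquad\pi_M=-\frac{\Lambda}{\phi_\parallel+P_\Lambda/2}.$$

Since $-\pi_M$ is the derivative of advanced time, this chart is regular across future horizons. The pole found there in [1] comes from the shift to $\hat\pi_M$.

Case (B) does occur, so Theorem 3 needs some hypothesis. Take any Lorentzian metric on the $(\phi,\chi)$ plane that has no Killing vector. Let $n$ be the unit normal of the spacelike curve $(\phi(x),\chi(x))$, and put $\mathcal H_0=n^\phi\pi_\phi+n^\chi\pi_\chi$. This is the standard generator of normal deformations of a curve [8], so it satisfies i)–iii). Its structure function depends on $\chi'$, and the Birkhoff theorem fails.

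In Theorem 2, covariance cannot be weakened to the mere first-class property. Consider $G=D(p/q_2)$, whose solutions are $p=Cq_2$. It has $B=D\circ q_2^{-1}$ and $A=-BCD^2$. Then $AB^*=BA^*$, so the constraint is first class.

Suppose that a local canonical transformation of $(q,p)$ brought it to $DM=0$, with momentum $-u$. At fixed $C$, the functions $q$ and $u$ would be local functions of each other. Mutually inverse scalar differential operators have order zero, so $q=Q(r,C,u)$. Equation (17) would then read $Q_0\,D^2Q=dM/dC$. This is impossible, because the left-hand side depends on $u_2$.

## 5. Quantization

The reduction needs only Sects. 2 and 3, so the genericity condition of the Lemma plays no role in it. Consider a solution on an interval $r_-\le r\le r_+$ whose jets are all regular, satisfy $\phi_\perp<\phi_\parallel$, and belong to case (A). The slice may cross future horizons.

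The local first integrals $C$ are functions of one another on overlaps, and $a$ solves a linear equation in $r$. So $M$, $a$ and $u$ can be continued along the whole slice. Nearby solutions are labelled by the constant $m=M$ and the function $u(r)$. As boundary conditions we fix $\phi$ and $u$ near both ends.

Let $\delta_1$ and $\delta_2$ be two variations that respect these conditions. Since $\delta_iu$ vanishes near the ends, we can integrate by parts and use Eq. (17):

$$\int(\delta_1Q\,\delta_2P-\delta_1P\,\delta_2Q)\,dr=\delta_2m\int\delta_1u\,dr-\delta_1m\int\delta_2u\,dr .$$

The symplectic form is therefore $\delta m\wedge\delta p_m$, where $p_m=-\int u\,dr$. Its null directions have $\delta m=0$ and $\delta u=D(\nu/a)$ with $\nu$ vanishing near the ends. They are exactly the gauge transformations.

An evolution preserves the boundary conditions if $\nu/a$ is independent of $r$ near each end. Its two values are the rates $\dot v_\pm$ at which the ends advance in Killing time. With $\tau=v_+-v_-$, Theorem 1 gives $\dot m=0$ and $\dot p_m=-\dot\tau$. The reduced action is

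$$S_{\rm red}=\int d\tau\,\Big(p_m\frac{dm}{d\tau}-m\Big). \tag{22}$$

Its quantization gives wave functions $\Psi(m;\tau)$, square integrable with respect to $dm$, that obey $i\partial_\tau\Psi=m\Psi$.

Now let us reduce along the Killing vector first. We take the fields and multipliers to be independent of $t$, and regard $x$ as the evolution parameter. The action per unit time is

$$S_{0+1}=-\int(\nu\,\mathcal G+\zeta\,\Pi)\,dx,\qquad\zeta=\xi\phi'+N\phi_\perp .$$

Its equations are the constraints, $\zeta=0$ and $\delta_\nu u=0$. The last one says that $I=\nu/a$ is constant, while $u$ remains arbitrary.

By Eqs. (16) and (17), the variation of $S_{0+1}$ about a solution is a boundary term, with symplectic potential $I\theta=I\,\delta m$. The reduced phase space of the $0+1$ theory thus consists of the single canonical pair $(m,I)$. The mass is the same function as in Eq. (22), and its momentum is the Killing time per unit $t$, as in the static quantization of [20].

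The two procedures lead to the same canonical pair and the same representation on $L^2(dm)$. This is the quantum Birkhoff theorem in the sense of [1], now for every covariant theory of type (A). The identification of the two phase spaces is local. The global ranges of $m$ and of its momentum, on which self-adjointness depends, must be examined in each model.

## 6. Conclusions and Perspectives

We have shown that the geometrodynamical variables owe their existence to locality and covariance, and not to a particular action or derivative order. Near a generic solution, a covariant matterless theory either has a single spacetime, or it is exactly the theory (20), written in other canonical variables and with $O(2)$ terms added. In vacuum, the derivative bounds of [5–7, 11, 12] therefore hide no further local dynamics of the second kind. Adding finitely many higher spatial derivatives, as contemplated in [13], can change such a covariant theory only through $f$ and $dM/a$.

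The results have definite limits. They concern regular solutions with $\phi'\ne0$, so throats, bifurcation points and constant-dilaton solutions are not covered. The canonical chart is constructed locally, on an open dense set. Our equivalence also ignores $O(2)$ terms and the values of $h$ off the constraint surface, and both matter once sources are present. Whether higher derivatives allow new covariant couplings to matter is the natural next question.
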